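# A short coupling proof of the gradient estimates for the Neumann semigroup on a narrow strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved non-explosion and two gradient estimates for reflecting diffusions on a non-convex strip whose width tends to zero at infinity. His proof uses local and global Bismut formulas and a time change. We give a short proof by comparing solutions driven by the same Brownian motion. It needs fewer hypotheses and gives sharper bounds. We also show that the printed form of the second estimate omits a constant factor, which can be taken arbitrarily close to 1 but not equal to 1.

## 1. Introduction

### Wang's theorem

Let $\phi_1<\phi_2$ belong to $C^2(\mathbb R^d)$, and put
$$h=\phi_2-\phi_1,\qquad D=\{(x,y)\in\mathbb R^{d+1}:\phi_1(x)\le y\le\phi_2(x)\}.$$
Functions of $x$ are also regarded as functions of $(x,y)$. Let $Z$ be a $C^1$ vector field on $\mathbb R^{d+1}$, let $L=\Delta+Z$, and let $N$ be the inward unit normal of $\partial D$. Consider
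$$dX_t=\sqrt2\,dB_t+Z(X_t)\,dt+N(X_t)\,dl_t,\qquad X_0=z\in D,\tag{E}$$
where $B$ is a Brownian motion and $l$ is the boundary local time. Write $X^z$ for the solution and $P_tf(z)=\mathbb Ef(X^z_t)$. The hypotheses of [W14] are as follows, for $i=1,2$.

- **(i)** $h(x)\to0$ as $|x|\to\infty$, $\liminf_{|x|\to\infty}\langle\nabla\phi_1,\nabla\phi_2\rangle>-1$, and $\langle\nabla\phi_1,\nabla\phi_2\rangle\le|\nabla\phi_1|^2\wedge|\nabla\phi_2|^2$ for large $|x|$.
- **(ii)** $\langle\nabla_vZ,v\rangle$ is bounded above on $D$, uniformly in $|v|\le1$.
- **(iii)** $(-1)^i\operatorname{Hess}\phi_i\le\lambda h\,I$ for some constant $\lambda>0$.
- **(iv)** $(\phi_i-y)\{\Delta\phi_i+\langle(\nabla\phi_i,-1),Z\rangle\}+|\nabla\phi_i|^2$ is bounded above on $D$.
- **(v)** $-Lh/h$ and $|\nabla\log h|$ are bounded above on $D$ for large $|x|$.

Theorem 1.1 of [W14] states that (E) then has a unique, non-explosive solution, and that for some $c>0$, with $q=p/(p-1)$,
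$$|\nabla P_tf|\le e^{c+cqt}(P_t|\nabla f|^p)^{1/p},\qquad p>1,\ t\ge0,\ f\in C_b^1(D),\tag{W1}$$
$$|\nabla P_tf|^2\le\frac{cp\,(P_t|f|^p)^{2/p}}{2(p-1)^2(1-e^{-cqt})},\qquad 1<p\le2,\ t>0,\ f\in\mathscr B_b(D).\tag{W2}$$

**A correction.** The proof in [W14] gives (W2) with the right side multiplied by $e^c$. This factor appears in the last display of that proof but is missing from the statement. Without it, (W2) is false in general (Section 5). We prove (W2) with a factor $e^\varepsilon$, for any $\varepsilon>0$.

### The result

For $g:D\to\mathbb R$ we write
$$|\nabla g|(z)=\limsup_{D\ni w\to z}\frac{|g(w)-g(z)|}{|w-z|}.$$
This is the length of the gradient wherever $g$ is differentiable, including at boundary points. Put
$$b_1=y-\phi_1(x),\qquad b_2=\phi_2(x)-y.$$
We assume only:

> **(H)** Conditions (ii) and (iii) hold, the functions $h,\nabla\phi_1,\nabla\phi_2$ are bounded, and $\inf_DL(b_1b_2)>-\infty$.

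**Theorem.** *Conditions (i)–(v) imply (H). Under (H), equation (E) has a unique, non-explosive solution from every point of $D$. Moreover, there is $a>0$ such that the following hold on all of $D$, with $q=p/(p-1)$ and*
$$\Gamma_q(t)=e^{a(\sqrt t+qt)}.$$

**(A)** *For $p>1$, $t\ge0$ and bounded Lipschitz $f$, in particular for $f\in C_b^1(D)$,*
$$|\nabla P_tf|\le\Gamma_q(t)\,(P_t|\nabla f|^p)^{1/p}.$$

**(B)** *For $1<p\le2$, $t>0$ and $f\in\mathscr B_b(D)$,*
$$|\nabla P_tf|^2\le\frac{(P_t|f|^p)^{2/p}-(P_tf)^2}{2(p-1)\int_0^t\Gamma_q(s)^{-2}\,ds}.$$

To recover Wang's estimates, fix $\varepsilon>0$ and let $c=2a+a^2/\varepsilon$. Since $\sqrt t\le1+qt$, (A) gives (W1). Since $2a\sqrt s\le\varepsilon+a^2s/\varepsilon$,
$$\int_0^t\Gamma_q(s)^{-2}\,ds\ge e^{-\varepsilon}\,\frac{1-e^{-cqt}}{cq}.$$
So (B) gives (W2) with the factor $e^\varepsilon$. The choice $\varepsilon=1$ already contains the estimate proved in [W14].

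### Earlier work, and what is new

Wang's proof constructs Hsu's multiplicative functional [H] by penalization and weak compactness, and derives a local and a global Bismut formula. The global formula requires $\nabla P_tf$ to be bounded in advance. That bound comes from the local formula, a Lyapunov function and a random time change.

Related results use a weight that makes the boundary convex after a conformal change of metric [W11]. Given such a weight and non-explosion, Cheng, Thalmaier and Thompson [CTT] obtain estimates of type (W1), and of type (W2) for $p=2$. They get the a priori bound from a Riemannian coupling in the new metric and then apply the global Bismut formula. Cheng and Lin [CL] treat unbounded curvature, again with Bismut formulas and assuming non-explosion. The appearance of $\sqrt t$ at a non-convex boundary is known from [W09] and [St].

The proof below uses no derivative process, Bismut formula, a priori gradient bound, Lyapunov function or conformal change. It needs no boundary regularity of $P_tf$. Two observations replace these tools.

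1. The single function $b_1b_2$ controls the non-convexity of both walls and vanishes on them.
2. A coupling estimate for nearby paths in a bounded set becomes global by the triangle inequality, once all paths that leave a large ball are identified. This also yields non-explosion.

The remaining ideas are classical. The comparison of two solutions follows Lions and Sznitman [LS], and the local time bound is the argument of Skorokhod's lemma. Passing non-explosion along curves is in the spirit of X.-M. Li [L]. The step from coupling to (A) is the easy half of Kuwada's duality [K]. The step from (A) to (B) is Bakry–Émery interpolation [BE]; compare [BG] for power functions.

### Standard facts used

Besides basic stochastic calculus [RY], we use two existence results.

**(F1)** If the $\phi_i$ are constant outside a compact set and $Z$ is bounded and Lipschitz, then (E) has a pathwise unique strong solution [Sa, Theorem 5.1]. In general, modify the data outside large balls and patch the solutions. This gives a unique solution $X^z$, which is a Markov process, up to the limit $\zeta^z$ of its exit times from balls.

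**(F2)** Let $O$ be an open ball and $u\in C([0,t]\times\overline O)$. There is $v\in C([0,t]\times\overline O)\cap C^{1,2}([0,t)\times O)$ with $\partial_sv+Lv=0$ that equals $u$ on $\{t\}\times\overline O$ and on $[0,t]\times\partial O$ [F, Chapter 3, Theorem 9].

## 2. Geometry of the strip

**Conditions (i)–(v) imply (H).** By (i), $h$ is bounded. Taking $y=\phi_i(x)$ in (iv) shows that $\nabla\phi_i$ is bounded. The expression in (iv) equals $\frac12L(b_i^2)-1$, so $L(b_i^2)$ is bounded above on $D$. By (v) and compactness, $Lh\ge-Ch$ on $D$, so $L(h^2)\ge2hLh\ge-2Ch^2$. Since
$$2b_1b_2=h^2-b_1^2-b_2^2,$$
$L(b_1b_2)$ is bounded below on $D$. $\square$

From now on assume (H), and put $\psi=\lambda b_1b_2$. Then $\psi\ge0$ on $D$ and $\psi=0$ on $\partial D$. Fix $K\ge1$, strictly larger than the supremum in (ii), such that
$$|\nabla\psi|\le K,\qquad L\psi\ge-K\qquad\text{on }D.$$
We prove the theorem with $a=7K^2$.

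On the wall $\{b_i=0\}$ we have $N=\nabla b_i/|\nabla b_i|$ and $\nabla\psi=\lambda h\nabla b_i$. Since $|\nabla b_i|\ge1$,
$$N\psi:=\langle N,\nabla\psi\rangle\ge\lambda h>0\qquad\text{on }\partial D.\tag{1}$$

**Lemma.** *For each $R>0$ there is $\delta>0$ such that, if $z,w\in D$, $|z|\le R$ and $|z-w|\le\delta$, then*
$$\langle Z(z)-Z(w),z-w\rangle\le K|z-w|^2,$$
*and, if also $z\in\partial D$,*
$$\langle N(z),z-w\rangle\le N\psi(z)\,|z-w|^2.$$

*Proof.* By uniform continuity on compact sets, we can choose $\delta$ so that along every such segment $[z,w]$ we have $h\le2h(z)$ and $\langle\nabla_vZ,v\rangle\le K|v|^2$ for all $v$. Integrating along the segment gives the first inequality.

By (iii), $\operatorname{Hess}b_i\le2\lambda h(z)I$ on the segment. If $b_i(z)=0$, Taylor's formula therefore gives
$$0\le b_i(w)\le\langle\nabla b_i(z),w-z\rangle+\lambda h(z)|z-w|^2.$$
Divide by $|\nabla b_i(z)|\ge1$ and use (1). $\square$

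Let $\rho(z,w)$ be the infimum of the lengths of curves in $D$ from $z$ to $w$. With $\kappa=\max_i\|\nabla b_i\|_\infty$,
$$\rho(z,w)\le\kappa|z-w|,\qquad\lim_{w\to z}\frac{\rho(z,w)}{|z-w|}=1.\tag{2}$$
Indeed, each component of $[z,w]\setminus D$ is a chord of one wall. Replace it by its vertical projection onto that wall. This multiplies its length by at most $\kappa$. The factor tends to 1 uniformly as $w\to z$, because $\nabla\phi_i$ is continuous. In particular, functions in $C_b^1(D)$ are Lipschitz.

## 3. The coupling estimate

Drive all the solutions $X^z$ by the same Brownian motion, and fix $t>0$. Give $C([0,t];D)$ the uniform Euclidean distance, written $\operatorname{dist}$. Add a point $\dagger$ at infinite distance from every path. Put $\mathbf X^z=(X^z_s)_{s\le t}$ if $\zeta^z>t$, and $\mathbf X^z=\dagger$ otherwise. Write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$.

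**Proposition.** *For all $q\ge1$ and $z,w\in D$,*
$$\|\operatorname{dist}(\mathbf X^z,\mathbf X^w)\|_q\le\Gamma_q(t)\,\rho(z,w).$$

*Proof.* Fix $R$ and take $\delta$ from the Lemma. Put
$$\xi=X^z-X^w,\qquad\tau=t\wedge\inf\{s:|X^z_s|\vee|X^w_s|\ge R\text{ or }|\xi_s|\ge\delta\},\qquad S=\max_{s\le\tau}|\xi_s|.$$

*Step 1: the stopped estimate.* Let $\Lambda^z_s=\int_0^sN\psi(X^z_r)\,dl^z_r$, which is nondecreasing by (1). The noise cancels in $\xi$, so the Lemma gives
$$d|\xi_s|^2\le2|\xi_s|^2\,(K\,ds+d\Lambda^z_s+d\Lambda^w_s)\qquad\text{on }[0,\tau].$$
By Gronwall's inequality,
$$S\le|z-w|\exp(Kt+\Lambda^z_\tau+\Lambda^w_\tau).\tag{3}$$

Put $m_s=-\sqrt2\int_0^s\langle\nabla\psi(X^z_r),dB_r\rangle$. Itô's formula, with $\psi(z)\ge0$ and $L\psi\ge-K$, gives
$$\Lambda^z_s\le\psi(X^z_s)+Ks+m_s.$$
Apply this at the last visit of $X^z$ to $\partial D$ in $[0,\tau]$. There $\psi$ vanishes, and $\Lambda^z$ is constant from then until $\tau$. Hence
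$$\Lambda^z_\tau\le Kt+\max_{s\le\tau}m_s.$$
This also holds if there is no visit, since then $\Lambda^z_\tau=0$.

We have $\langle m\rangle_\tau\le2K^2t$. By the Dambis–Dubins–Schwarz theorem and the reflection principle, $\max_{s\le\tau}m_s$ is stochastically dominated by $K\sqrt{2t}\,|G|$, with $G$ standard normal. For $\beta\ge0$,
$$\mathbb Ee^{\beta|G|}=2e^{\beta^2/2}\,\mathbb P(G\le\beta)\le e^{\beta+\beta^2/2}.$$
Therefore $\|e^{\Lambda^z_\tau}\|_{2q}\le\exp(Kt+K\sqrt{2t}+2qK^2t)$, and the same holds for $w$. Now (3) and the Cauchy–Schwarz inequality give
$$\|S\|_q\le\Gamma_q(t)\,|z-w|\qquad\text{for every }q\ge1.\tag{4}$$

*Step 2: removing the stopping time.* For a path $\omega$ let $g(\omega)=(R-\max_s|\omega_s|)^+$, and let $g(\dagger)=0$. Define
$$\operatorname{dist}_R(\omega,\omega')=\min\{\operatorname{dist}(\omega,\omega'),\ g(\omega)+g(\omega')\}.$$
Since $g$ is nonnegative and 1-Lipschitz, $\operatorname{dist}_R$ satisfies the triangle inequality. Also $\operatorname{dist}_R\uparrow\operatorname{dist}$ as $R\to\infty$, including when an argument is $\dagger$. We claim that
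$$\operatorname{dist}_R(\mathbf X^z,\mathbf X^w)\le S+2R\,S^2/\delta^2.\tag{5}$$
There are three cases.

- If $S\ge\delta$, use $\operatorname{dist}_R\le2R$.
- If one of $|X^z_\tau|,|X^w_\tau|$ is at least $R$, the other is at least $R-S$. Then $g(\mathbf X^z)+g(\mathbf X^w)\le S$.
- Otherwise $\tau=t$ and $\operatorname{dist}(\mathbf X^z,\mathbf X^w)=S$.

Take a curve in $D$ of length $\ell$ from $z$ to $w$, and cut it into $n$ arcs of equal length. Apply (4) and (5) to the endpoints of each arc and add. This gives
$$\|\operatorname{dist}_R(\mathbf X^z,\mathbf X^w)\|_q\le\Gamma_q(t)\,\ell+\frac{2R\,\Gamma_{2q}(t)^2\,\ell^2}{\delta^2\,n}.$$
Let $n\to\infty$, then let $R\to\infty$ by monotone convergence, and take the infimum over curves. $\square$

## 4. Proof of the Theorem

### Non-explosion

By the Proposition, $\operatorname{dist}(\mathbf X^z,\mathbf X^w)<\infty$ almost surely. So $\alpha(t)=\mathbb P(\zeta^z>t)$ does not depend on $z$, and the Markov property gives $\alpha(t)=\alpha(t/n)^n$.

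Start at the centre of a closed ball of radius $r$ inside the interior $D^\circ$. In this ball there is no reflection and the drift is bounded. For small $s$, leaving it by time $s$ therefore forces $\max_{[0,s]}\sqrt2\,|B|\ge r/2$, which has probability $o(s)$. Thus $\alpha(t)=(1-o(1/n))^n$, and letting $n\to\infty$ gives $\alpha(t)=1$. $\square$

### Estimate (A)

The case $t=0$ is trivial. Let $t>0$ and let $f$ be bounded and Lipschitz. The functions
$$G_r(z)=\sup_{w\in D,\ 0<|w-z|<r}\frac{|f(w)-f(z)|}{|w-z|}$$
are uniformly bounded and decrease to $|\nabla f|$ as $r\downarrow0$. With $\xi_t=X^z_t-X^w_t$,
$$|f(X^z_t)-f(X^w_t)|\le G_r(X^z_t)\,|\xi_t|+2\|f\|_\infty|\xi_t|^2/r^2.$$
By Hölder's inequality and the Proposition,
$$|P_tf(z)-P_tf(w)|\le\Gamma_q(t)\,(P_tG_r^p(z))^{1/p}\rho(z,w)+2\|f\|_\infty\Gamma_2(t)^2\rho(z,w)^2/r^2.$$
Divide by $|z-w|$, let $w\to z$ using (2), and then let $r\downarrow0$. $\square$

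### Estimate (B)

First let $f$ be bounded and Lipschitz, and put $u_s=P_{t-s}f$. By the Proposition and (2), the $u_s$ are Lipschitz, uniformly in $s\in[0,t]$. They depend continuously on $s$ at each point, so $u$ is jointly continuous. Fix $z\in D$ and write $X=X^z$. Then $M_s=u_s(X_s)$ is a bounded continuous martingale. We claim that
$$d\langle M\rangle_s\ge2H_s^2\,ds,\qquad\text{where }H_s=|\nabla u_s|(X_s).\tag{6}$$

On any ball with closure in $D^\circ$, Itô's formula and optional stopping show that $u$ equals the function $v$ of (F2). So $u\in C^{1,2}([0,t)\times D^\circ)$, and Itô's formula gives equality in (6) on the open set of times $\{s<t:X_s\in D^\circ\}$. The remaining times are Lebesgue-null. This follows from the occupation times formula for $b_i(X)$, since $d\langle b_i(X)\rangle_s\ge2\,ds$. Hence (6) holds.

For $\eta>0$ let $\Phi(m)=(m^2+\eta)^{p/2}$. Since $p\le2$,
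$$\Phi''(m)=p\,(m^2+\eta)^{p/2-2}\big((p-1)m^2+\eta\big)\ge p(p-1)\,\Phi(m)^{1-2/p}.$$
By Itô's formula and (6), $F(s)=\mathbb E\Phi(M_s)$ is nondecreasing, and for almost every $s$,
$$F'(s)\ge p(p-1)\,\mathbb E\big[\Phi(M_s)^{1-2/p}H_s^2\big]\ge p(p-1)\,F(s)^{1-2/p}\,(\mathbb EH_s^p)^{2/p}.$$
The second inequality is Hölder's, applied to $H^p=(\Phi^{1-2/p}H^2)^{p/2}\,\Phi^{1-p/2}$. Since $P_su_s=P_tf$, estimate (A) applied to $u_s$ now gives
$$(F^{2/p})'(s)\ge2(p-1)\,\Gamma_q(s)^{-2}\,|\nabla P_tf|^2(z).$$
The increment of a nondecreasing function is at least the integral of its derivative. Integrating over $[0,t]$ and letting $\eta\downarrow0$ proves (B) for bounded Lipschitz $f$.

Taking $p=2$ and integrating along curves, we obtain for such $f$
$$|P_tf(z)-P_tf(w)|\le C_t\|f\|_\infty\,\rho(z,w),$$
with $C_t$ independent of $f$. Bounded Lipschitz functions determine the total variation norm, so this holds for all $f\in\mathscr B_b(D)$. Thus $P_sf$ is bounded and Lipschitz whenever $s>0$ and $f\in\mathscr B_b(D)$. Apply (B) to $P_sf$ at time $t-s$, use $|P_sf|^p\le P_s|f|^p$, and let $s\downarrow0$. This completes the proof of the Theorem. $\blacksquare$

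## 5. The extra factor in (W2) is necessary

This section is not needed for the Theorem. It justifies the correction in Section 1.

Take $d=1$, $Z=0$, and smooth $\phi_1<\phi_2$ such that
$$\phi_1(x)=\sqrt{1-x^2}\ \text{ near }0,\qquad\phi_2(x)=-\phi_1(x)=e^{-|x|}\ \text{ for large }|x|.$$
Conditions (i)–(v) hold. Near $o=(0,1)$ use polar coordinates $(r,\theta)$ with $\theta(o)=0$. There $D=\{r\ge1\}$ and $N=\partial_r$.

Every neighbourhood of $o$ supports a smooth cutoff $\chi=\chi_1(r)\chi_2(\theta)$ with values in $[0,1]$, equal to 1 near $o$, and satisfying $N\chi=0$. Fix one with small support and put $f=\theta\chi$. Since $Nf=N(f^2)=0$, Itô's formula gives
$$P_tf=f+\int_0^tP_s\Delta f\,ds,\qquad P_t(f^2)(o)=\int_0^tP_s\Delta(f^2)(o)\,ds.$$
The functions $P_s\Delta f$, $s\le1$, are uniformly Lipschitz, and $|\nabla f|(o)=1$. Hence $|\nabla P_tf|(o)\ge1-O(t)$ as $t\downarrow0$.

Let $U$ be a relatively open neighbourhood of $o$ in $D$ on which $\chi=1$. On $U$ we have $\Delta(f^2)=2/r^2$. Let $T$ be the exit time of $X^o$ from $U$. Itô's formula for a second cutoff $\tilde\chi$ supported in $U$ gives
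$$\mathbb P(T\le s)\le1-\mathbb E\tilde\chi(X^o_{s\wedge T})=O(s).$$
Before time $T$ the reflection pushes upward. So $r(X^o_s)\ge1+\sqrt2\,\beta_s^+$ on $\{T>s\}$, where $\beta$ is the vertical component of $B$. Using $(1+v)^{-2}\le1-2v+3v^2$ for $v\ge0$, we get
$$P_s\Delta(f^2)(o)\le2\,\mathbb E(1+\sqrt2\,\beta_s^+)^{-2}+O(s)\le2-4\sqrt{s/\pi}+O(s).$$
Consequently
$$\frac{|\nabla P_tf|^2(o)}{P_t(f^2)(o)}\ge\frac1{2t}\Big(1+\frac{4}{3\sqrt\pi}\sqrt t-O(t)\Big).$$

For $p=2$, the printed estimate (W2) would bound this ratio by
$$\frac{c}{1-e^{-2ct}}=\frac1{2t}\big(1+O(t)\big).$$
This fails for small $t$, whatever $c$ is. So the factor $e^\varepsilon$ cannot be replaced by 1, and the order $\sqrt t$ of the correction in (B) is optimal.
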